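# A short proof that multiplicatively idempotent semirings are finitely based

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Wang recently proved that every variety of semirings satisfying $x^2\approx x$ is finitely based. We give a short proof that quotes only classical facts about bands. It shows that such a variety is determined by its identities in four variables and by two band varieties, generated by the multiplicative semigroups $S$ and $S+S$ of its members.

## 1. Introduction

A *semiring* is an algebra $(S,+,\cdot)$ in which both operations are associative, addition is commutative, and both distributive laws hold. There are no constants, and multiplication need not be commutative. Let $\mathsf{MI}$ be the variety of semirings satisfying $x^2\approx x$. The multiplicative reducts of its members are *bands*, that is, idempotent semigroups.

**Theorem 1** (Wang and Wang [11]). *Every subvariety of $\mathsf{MI}$ is finitely based. In particular, so is every member of $\mathsf{MI}$, finite or infinite.*

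**Previous work.** Ghosh, Pastijn and Zhao [5] and Pastijn [8] classified the additively idempotent subvarieties of $\mathsf{MI}$. There are 78, all finitely based. Vechtomov and Petrov [10] observed that $\mathsf{MI}$ is locally finite.

To our knowledge, [11] contains the only previous proof of Theorem 1. It uses the finite basis theorem for bands and the classification just mentioned, including a description of the identities of eleven generating algebras. It proceeds through two subdirect decompositions, polynomial normal forms, a rewriting procedure that aligns words using four auxiliary identities, and a recursive extraction of band identities.

**What is new.** We deduce Theorem 1 from the following criterion. Here $S+S=\{a+b:a,b\in S\}$, which is an ideal of the band $(S,\cdot)$.

**Theorem 2.** *Let $\mathsf W$ be a subvariety of $\mathsf{MI}$. A semiring $S\in\mathsf{MI}$ belongs to $\mathsf W$ if and only if*

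- **(a)** *$S$ satisfies the identities of $\mathsf W$ in at most four variables;*
- **(b)** *$(S,\cdot)$ lies in the band variety generated by all $(R,\cdot)$ with $R\in\mathsf W$;*
- **(c)** *$(S+S,\cdot)$ lies in the band variety generated by all $(R+R,\cdot)$ with $R\in\mathsf W$.*

The proof verifies an identity of $\mathsf W$ in $S$ by making substitutions in that same identity. It needs no subdirect decomposition, normal form or alignment procedure. It also avoids the classification of the 78 varieties: Section 3 treats the additively idempotent case directly. The number four in (a) is best possible (Section 6).

We quote only three results.

- **(B1)** Every band is a semilattice of rectangular bands [7].
- **(B2)** Every finitely generated band is finite [6, 7].
- **(B3)** Every variety of bands is finitely based [1, 3, 4].

All three are also used in [11]. The need for (B3) is natural, since any band with a zero becomes a member of $\mathsf{MI}$ when every sum is declared to be zero. We use it only in the next paragraph.

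*Proof of Theorem 1 from Theorem 2.* In $\mathsf{MI}$ we have $2x\approx(x+x)^2\approx4x$. With (B2), this shows that the free algebra of $\mathsf{MI}$ on four generators is finite. So (a) amounts to finitely many identities. By (B3), so does (b). Condition (c) is expressed by taking a finite basis for its band variety and replacing each variable $x$ by a sum $x'+x''$ of two new variables. Adding the axioms of $\mathsf{MI}$ gives a finite basis for $\mathsf W$. ∎

**Borrowed ideas.** From [11] we take the use of the doubling map, the counting of summands by content (which goes back to Chajda and Länger [2]), the distinction between isolated and absorbed summands, and the device of adding a doubled term to a word identity. The second case of our Lemma 5 is a one-sided, telescoping version of [11, Theorem 5.4]. Lemma 3(ii) is due to Pastijn and Zhao [9]. Everything we need from these sources is proved below.

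## 2. Preliminaries

A *word* is a nonempty product of variables. Its *content* $c(w)$ is its set of variables, and $w$ is *over* $D$ if $c(w)\subseteq D$. The words $\ell(w)$ and $r(w)$ are obtained by keeping only the first, respectively the last, occurrence of each variable. An empty word, where allowed, is a factor to be omitted.

We write identities as $P\approx Q$, where $P$ and $Q$ are sums of words. These words are the *summands*, and they are counted with multiplicity. Once the variables have been assigned values, we use the same symbol for a term and its value. The notation $c,\ell,r$ and the term "prefix" always refer to the words themselves.

An identity **4-holds** in $S$ if it is true under every assignment that takes at most four distinct values. Under condition (a), every identity of $\mathsf W$ 4-holds in $S$, as one sees by identifying variables with equal values.

Every band satisfies the deletion rule
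$$
pwq=pq\quad\text{if } c(w)\subseteq c(p)=c(q). \tag{1}
$$
Indeed, by (B1) the values of $p$, $pw$ and $q$ lie in one rectangular band, so $p(pw)q=pq$. In particular, $pwp=p$ if $c(w)\subseteq c(p)$.

Let $S\in\mathsf{MI}$. Since $4a=2a$, the map $a\mapsto2a$ is an endomorphism, and its image $2S$ is an additively idempotent subsemiring. We order $2S$ by putting $a\le b$ if $a+b=b$. Both operations are monotone.

**Lemma 3.** *Let $S\in\mathsf{MI}$.*

*(i) If $s=a+b$ or $s=a+b+d$ in $S$, then $s+2ab=s$ and $s+2sabs=s$. In particular, $ab\le a+b$ in $2S$.*

*(ii) If $\ell(u)=\ell(v)$ and $r(u)=r(v)$, then $S$ satisfies $2u\approx2v$.*

*Proof.* (i) From $(a+b)^2=a+b$ we get $s=s+ab+ba$, and hence $s=s+2ab+2ba$. Adding $2ab$ does not change the right side, so $s+2ab=s$. Multiplying by $s$ on both sides gives $s+2sabs=s$.

(ii) It suffices to prove $u\approx v$ in $2S$. Suppose the variable $y$ occurs in both of the words $p$ and $q$, so that $pyp=p$ and $qyq=q$. By (1) and (i),
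$$
\begin{aligned}
pq&=py\,(pq)\,yq\le py\,(p+q)\,yq=pyq,\\
pyq&=p\,(yq)\,pq\,(py)\,q\le p\,(y+q)\,pq\,(p+y)\,q=pq.
\end{aligned}
$$
Thus we may delete any occurrence of a variable that lies between two other occurrences of it. Therefore $u=uu=\ell(u)r(u)$ in $2S$, and likewise for $v$. ∎

## 3. The additively idempotent case

**Proposition 4.** *If $S\in\mathsf{MI}$ is additively idempotent, then every identity that 4-holds in $S$ holds in $S$.*

*Proof.* An identity $P\approx Q$ says that each summand of either side is at most the other side. So it suffices to treat an inequality $q\le P$ that 4-holds in $S$, where $q$ is a word. Fix an assignment. By Lemma 3(i), a product of elements $\le P$ is again $\le P$. Let $g$ be the product of all summands of $P$, and put
$$
F=\{\text{words } t:\ c(t)\supseteq c(q)\text{ and } t\le P\}.
$$

*Step 1: $pF\subseteq F$ for every prefix $p$ of $q$.* We use induction, starting from the empty prefix. Suppose that $pF\subseteq F$ and that $py$ is a prefix of $q$, where $y$ is a variable. Given $t\in F$, we must show that $pyt\le P$. If $y\in c(p)$, then $pyt=pt$ by Lemma 3(ii). Otherwise define a substitution by
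$$
\sigma(x)=\begin{cases}
p&\text{if }x\in c(p),\\
py&\text{if }x=y,\\
pt&\text{if }x\in c(q)\setminus c(py),\\
ptgt&\text{if }x\notin c(q).
\end{cases}
$$
For a word $w$, put $t_w=t$ if $w$ is over $c(q)$, and $t_w=tgt$ otherwise. In both cases $t_w\in F$. Comparing first and last occurrences and applying Lemma 3(ii), we obtain
$$
\sigma(w)\,t=\begin{cases}
py\,t_w&\text{if the first variable of $w$ outside $c(p)$ is $y$},\\
p\,t_w&\text{otherwise}.
\end{cases} \tag{2}
$$
Since $\sigma$ takes at most four values, $pyt=\sigma(q)t\le\sigma(P)t$. It remains to check that $\sigma(w)t\le P$ for each summand $w$ of $P$.

In the second case of (2), this is the induction hypothesis. In the first case, $t_wwt_w=t_w$ by (1), and $pywt_w=pwt_w$ by Lemma 3(ii). Hence
$$
py\,t_w=(py\cdot t_w)\,wt_w\le(py+t_w)\,wt_w=p\,wt_w+t_w\le P,
$$
where the last step uses $wt_w\in F$ and the induction hypothesis.

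Thus $qF\subseteq F$. By left–right symmetry $Fq\subseteq F$, so $qFq\subseteq F$.

*Step 2: $qgq\le P$.* In the inequality $q\le P$, substitute $g$ for the variables in $c(g)$ and $gqg$ for all others. Then $P$ becomes $g$ and $q$ becomes $gqg$. (If $c(q)\subseteq c(g)$, use $g=gqg$.) Hence $gqg\le g\le P$, so $gqg\in F$. Step 1 gives $qgq=q(gqg)q\le P$.

*Step 3: $q\le P$.* Let $m$ be the possibly empty product of those summands of $P$ that are over $c(q)$. Substitute
$$
m,\qquad mqm,\qquad mqgqm
$$
for the variables in $c(m)$, in $c(q)\setminus c(m)$, and outside $c(q)$, respectively. The product of two entries of this list, in either order, equals the later one. So $q$ becomes $mqm$. (If $c(m)=c(q)$, use $m=mqm$.)

Each summand of $P$ over $c(q)$ becomes $m$, and each other summand becomes $mqgqm$. By Step 2, all these values are $\le P$. Hence $mqm\in F$. By (1) and Step 1, $q=q(mqm)q\le P$. ∎

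## 4. Isolated pairs

Words $u,v$ with the same content $D$ form an **isolated pair** of $P\approx Q$ if $u$ is the only summand of $P$ over $D$, and $v$ is the only summand of $Q$ over $D$. In particular, each occurs just once on its side.

**Lemma 5.** *Let $(u,v)$ be an isolated pair of an identity $P\approx Q$ that holds in $S\in\mathsf{MI}$, and let $z$ be a new variable. Then $S$ satisfies*
$$
uv+H\approx v+H,\qquad\text{where } H=2uzv+2vzv. \tag{3}
$$
*If $\ell(u)\ne\ell(v)$, it is enough that $P\approx Q$ 4-holds in $S$.*

*Proof.* Let $\sigma$ map the variables of $D=c(u)$ to words over $D$, and let $p$ be a possibly empty word over $D$. Suppose that
$$
\ell\bigl(p\,\sigma(a)\,v\bigr)\in\{\ell(u),\ell(v)\}\quad\text{for every possibly empty word $a$ over $D$}. \tag{4}
$$
Extend $\sigma$ by sending every variable outside $D$ to $2vz$.

Let $w$ be a word that is not over $D$, and let $a$ be its longest prefix over $D$. Then $p\,\sigma(w)\,v$ is twice a word over $D\cup\{z\}$ that begins with $p\,\sigma(a)\,vz$ and ends with $v$. By (4) and Lemma 3(ii), it equals $2uzv$ or $2vzv$, so it is absorbed by $H$. Adding $H$ to both sides of $p\,\sigma(P)\,v=p\,\sigma(Q)\,v$ therefore gives
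$$
p\,\sigma(u)\,v+H=p\,\sigma(v)\,v+H. \tag{5}
$$
We now choose $\sigma$ and $p$. Write $\ell(u)=x_1\cdots x_n$.

*Suppose $\ell(u)\ne\ell(v)$.* Let $k$ be the first position at which they differ. Take $p$ empty, and send $x_i$ to $x_1$, $u$ or $v$ according as $i<k$, $i=k$ or $i>k$. If $k>1$, both $u$ and $v$ begin with $x_1$. So (4) holds. Apart from initial copies of $x_1$, the word $\sigma(u)$ begins with $u$ and $\sigma(v)$ begins with $v$. By (1), $\sigma(u)v=uv$ and $\sigma(v)v=v$. Thus (5) is (3), and we have used only the four values $x_1,u,v,2vz$.

*Suppose $\ell(u)=\ell(v)$.* Let $u_k$ and $v_k$ be the longest prefixes of $u$ and $v$ over $\{x_1,\dots,x_k\}$. Both have exactly this content. For $1\le k\le n$, take $p=u_{k-1}$ and $\sigma(x_i)=x_{\min(i,k)}$. Then $\ell(p\,\sigma(a))$ is $x_1\cdots x_{k-1}$ or $x_1\cdots x_k$, so (4) holds.

The words $\sigma(u)$ and $\sigma(v)$ are over $\{x_1,\dots,x_k\}$ and begin with $u_k$ and $v_k$, respectively. Since $v$ begins with $v_k$, rule (1) gives $\sigma(u)v=u_kv$ and $\sigma(v)v=v$. Also $u_{k-1}u_k=u_k$, because $u_{k-1}$ is a prefix of $u_k$. So (5) reads
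$$
u_kv+H=u_{k-1}v+H\qquad(1\le k\le n).
$$
As $u_0$ is empty and $u_n=u$, these equalities give (3). ∎

The next lemma is the only place where condition (c) is used.

**Lemma 6.** *Let $S\in\mathsf{MI}$ satisfy* (a) *and* (c)*, and let $(u,v)$ be an isolated pair of an identity of $\mathsf W$. Then $S$ satisfies*
$$
u+2(u+v)z(u+v)\approx v+2(u+v)z(u+v). \tag{6}
$$

*Proof.* We first show that $S$ satisfies (3). If $\ell(u)\ne\ell(v)$, this follows from (a) and Lemma 5. So let $\ell(u)=\ell(v)$. Lemma 3(ii) then gives $H=2vzv=uH$.

Take $R\in\mathsf W$, and give the variables of $v$ values in $R+R$. Then $v=a+b$ for some $a,b\in R$. Put $z=ab$. By Lemma 3(i), $v+H=v$, and multiplying by $u$ on the left gives $uv+H=uv$. Since $R$ satisfies (3) by Lemma 5, we get $uv=v$.

By (c), the identity $uv\approx v$ now holds in $S+S$. Hence $S$ satisfies the identity obtained from it by replacing each variable $x$ by $x+t$, where $t$ is a new variable. After expansion, the only summands without $t$ are $uv$ and $v$, so they form an isolated pair. Lemma 5, applied to this pair, gives
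$$
uvv+2uvzv+2vzv\approx v+2uvzv+2vzv,
$$
which is (3).

In both cases, then, $S$ satisfies
$$
uv+2(u+v)zv\approx v+2(u+v)zv.
$$
The hypotheses are left–right symmetric and symmetric in $u,v$, so $S$ also satisfies
$$
uv+2uz(u+v)\approx u+2uz(u+v).
$$
Adding $2(u+v)z(u+v)$ to both identities gives (6). ∎

## 5. Proof of Theorem 2

The conditions are clearly necessary. Let $S$ satisfy them, and let $P\approx Q$ be an identity of $\mathsf W$.

If both sides are words, the identity holds in $S$ by (b). If $Q$ is a word and $P$ has $n\ge2$ summands, then $\mathsf W$ and $S$ satisfy $x\approx nx$, so we may replace $Q$ by $nQ$. We may therefore assume that each side has at least two summands.

Fix an assignment in $S$. The identity 4-holds in $S$, so it holds in $2S$ by Proposition 4. Evaluating it at the doubled values gives $2P=2Q$. Call this element $e$. Then $2w\le e$ whenever $w$ is a summand, or a product of summands, of $P+Q$.

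Let $X$ be the set of variables of the identity. For $D\subseteq X$, let $\mu(D)$ and $\nu(D)$ be the numbers of summands of $P$ and of $Q$ over $D$. Let $P_D$ and $Q_D$ be the sums of the summands with content exactly $D$, omitted if empty. It suffices to find $h\in2S$ such that $P+h=P$, $Q+h=Q$, and
$$
h+P_D=h+Q_D \tag{7}
$$
for every $D\subseteq X$. Summing (7) over $D$ then gives $P=Q$.

**Claim.** *Let $h\in2S$ and $D\subseteq X$. If $2w\le h$ for all summands $w$ of $P_D$ and $Q_D$, then* (7) *holds.*

*Proof.* Suppose $\mu(E)\not\equiv\nu(E)\pmod2$ for some $E\subseteq X$. In $P\approx Q$, substitute $x$ for the variables in $E$ and $2x$ for the others, and add $2x$ to both sides. This shows that $S$ satisfies $3x\approx2x$. Then $h+w=h+3w=h+2w=h$ for each summand $w$ in question, so both sides of (7) equal $h$.

Otherwise, by inclusion–exclusion, $P_D$ and $Q_D$ have the same number of summands modulo 2. Since $h+2w=h$, it suffices to prove $h+w=h+w'$ for any two summands $w,w'$ of content $D$. Put $a=ww'$, so that $2a\le h$, and let $b\in\{w,w'\}$. By (1), $ab+ba=a+b$. Hence $a+b=(a+b)^2=2a+2b$, and
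$$
h+a=h+(a+b)+b=h+2a+2b+b=h+b.
$$
Thus $h+w=h+a=h+w'$. ∎

We now choose $h$.

**Case 1: for some $D$, the numbers $\mu(D)$ and $\nu(D)$ differ, and one of them is at most 1.**

Let $s=a+b$ be any element of $S+S$, and put $f=2sabs$. Then $sf=fs=f+f=f$, and $s+f=s$ by Lemma 3(i). Substituting $s$ for the variables in $D$ and $f$ for the others gives $\mu(D)s=\nu(D)s$, where $0s$ means $f$. If one coefficient is $0$, add $s$ to both sides. In either event $s=js$ for some $j\ge2$, and so
$$
s+2s=js+2s=js=s.
$$
Applying this to $s=P$ and $s=Q$ gives $P+e=P$ and $Q+e=Q$. Take $h=e$. The Claim gives (7) for all subsets of $X$.

**Case 2: for every $D$, either $\mu(D)=\nu(D)\le1$ or both numbers are at least 2.**

Call a word $w$ over $X$ *small* if $\mu(c(w))\ge2$ and $2w\le e$. Let $g$ be the product of the first two summands of $P$; it is small. Let $h$ be the sum of the elements $2w$ with $w$ small. By (B2), there are only finitely many such elements.

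If $w$ is small, then $P$ has two summands $a,b$ over $c(w)$. By (1),
$$
2w=(2w)(2ab)(2w)\le e\,(2ab)\,e=2PabP.
$$
Since $P+2PabP=P$ by Lemma 3(i), it follows that $P+2w=P$. Hence $P+h=P$, and in the same way $Q+h=Q$.

It remains to check (7). If $\mu(D)\ge2$, all summands of content $D$ are small, and the Claim applies. Suppose instead that $\mu(D)=\nu(D)\le1$. There is nothing to prove if $P_D$ and $Q_D$ are both empty.

Otherwise $P$ and $Q$ have unique summands $u$ and $v$ over $D$, and at least one of them has content $D$. From $\nu(c(u))=\mu(c(u))=1$ we get $c(v)\subseteq c(u)$, and the reverse inclusion follows symmetrically. So $(u,v)$ is an isolated pair, with $P_D=u$ and $Q_D=v$. The words $ugu$, $ugv$, $vgu$ and $vgv$ are small. Putting $z=g$ in (6) and adding $h$ gives $h+u=h+v$, which is (7).

This proves Theorem 2, and with it Theorem 1. ∎

## 6. Four variables are needed

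This section is not used above. Let $S$ be the chain $0<a<1<b$, with maximum as addition. Let $0$ be a multiplicative zero and $1$ a multiplicative identity, and put $ax=a$ and $bx=b$ for $x\ne0$. This is a known member of $\mathsf{MI}$, denoted $B^0$ in [11]. Each of its nonempty subsets is a subsemiring. Let $\mathsf W$ be generated by its three-element subsets.

Then $S$ satisfies all identities of $\mathsf W$ in at most three variables. It also satisfies (b) and (c), because addition is idempotent and $(S,\cdot)$ is a homomorphic image of $\{a,1,b\}\times\{0,1\}$.

The inequality $xyz\le xzy+xyzt$ fails in $S$ at $(x,y,z,t)=(1,b,a,0)$. Any failure requires $xyz\ne xzy$ and $xyz\ne xyzt$, which force $x=1$, $\{y,z\}=\{a,b\}$ and $t=0$. So the inequality holds in $\mathsf W$, and $S\notin\mathsf W$. Thus "four" cannot be replaced by "three" in Theorem 2.

## References

1. A. P. Biryukov, Varieties of idempotent semigroups, *Algebra i Logika* 9 (1970), 255–273.
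2. I. Chajda and H. Länger, On a variety of commutative multiplicatively idempotent semirings, *Semigroup Forum* 94 (2017), 610–617.
3. C. F. Fennemore, All varieties of bands I, II, *Math. Nachr.* 48 (1971), 237–252, 253–262.
4. J. A. Gerhard, The lattice of equational classes of idempotent semigroups, *J. Algebra* 15 (1970), 195–224.
5. S. Ghosh, F. Pastijn and X. Z. Zhao, Varieties generated by ordered bands I, *Order* 22 (2005), 109–128.
6. J. A. Green and D. Rees, On semi-groups in which $x^r=x$, *Proc. Cambridge Philos. Soc.* 48 (1952), 35–40.
7. D. McLean, Idempotent semigroups, *Amer. Math. Monthly* 61 (1954), 110–113.
8. F. Pastijn, Varieties generated by ordered bands II, *Order* 22 (2005), 129–143.
9. F. Pastijn and X. Z. Zhao, Varieties of idempotent semirings with commutative addition, *Algebra Universalis* 54 (2005), 301–321.
10. E. M. Vechtomov and A. A. Petrov, Multiplicatively idempotent semirings, *J. Math. Sci.* 206 (2015), 634–653.
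11. A. Wang and L. Wang, The finite basis problem for multiplicatively idempotent semirings, arXiv:2610.27463 (2026).
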